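\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\db}{\overline{\partial}}
\newcommand{\De}{\overline{\eth}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dom}{\mathcal{D}}

\title{\bf Discrete spectrum, resolvent convergence and canonical $K$-homology classes for arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
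\maketitle

\begin{abstract}
Let $X$ be a compact irreducible Hermitian complex space of dimension $m$, with no restriction on its singular set, and let $F\to X$ be a Hermitian holomorphic vector bundle. We prove that the rolled-up operator $\De_{F,m,\mathrm{abs}}$ of the maximal $L^2$-$\db$-complex of $F$-valued $(m,\bullet)$-forms has discrete spectrum and obeys Weyl's law, and that $[\De_{F,m,\mathrm{abs}}]=\pi_*[\De_{\pi^*F,m}]$ in $KK_0(C(X),\CC)$ for every resolution $\pi:M\to X$. Bei proved this equality for isolated singularities. Discreteness and the equality persist for singular metrics that dominate a Hermitian metric and have continuous local potentials. We also show that the convergence of Green operators left open by Bei holds for the linear family of metrics on a projective resolution, and fails for general smooth families.
\end{abstract}

\tableofcontents

\section*{Introduction}
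Consider a compact irreducible complex space $X$ of dimension $m\geq 1$ with a Hermitian metric $\gamma$, for instance a projective variety with the Fubini--Study metric. The metric on $\reg(X)$ is in general incomplete, and two questions arise about $\db+\db^t$. Do its natural self-adjoint extensions have compact resolvent, so that they define classes in $KK_0(C(X),\CC)$? If so, what are these classes?

For isolated singularities, compactness was established by Ruppenthal and {\O}vrelid--Ruppenthal \cite{RuC,OvRu}, see also \cite{Bei18}. Following Haskell \cite{Haskell}, Bei--Piazza \cite{BP} and Lott \cite{Lott} showed in this case that the class of the minimal complex of $(0,\bullet)$-forms is the push-forward of the Dolbeault class of a resolution.\footnote{Bei and Piazza mention that Hilsum announced stronger results of this kind in a seminar in 2017. We do not know their statement.} Bei \cite[Th.~3.1]{Bei} then treated the maximal complex of $(m,\bullet)$-forms with values in a Hermitian holomorphic vector bundle $(F,\tau)\to X$. Given a resolution $\pi:M\to X$, and with $E:=\pi^*F$, he proved by an explicit homotopy that
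\begin{equation}\label{main}
\pi_*[\De_{E,m}]=[\De_{F,m,\mathrm{abs}}]\quad\text{in }KK_0(C(X),\CC),
\end{equation}
again assuming $\dim(\sing(X))=0$. When the singular set has positive dimension, discreteness is known for functions \cite{LiTian,Bei19} and for $(m,0)$-forms \cite{Bei18}. This is enough to define the untwisted class when $m=2$, see \cite{BP}. As far as we know, discreteness for the whole complex was open for $m\geq3$, and \eqref{main} was open for $m\geq 2$.

Our main result, Th.~\ref{mainthm}, states that $\De_{F,m,\mathrm{abs}}$ has compact resolvent and that \eqref{main} holds \emph{with no assumption on $\sing(X)$}. The hypothesis on $\tau$ is that of \cite{Bei}, and the resolution is arbitrary. Moreover $\gamma$ may be replaced by any \emph{admissible} metric (Def.~\ref{adm}). This class goes beyond the quasi-isometry class of $\gamma$: it contains orbifold metrics, cone metrics, and K\"ahler currents with continuous potentials that are smooth on a Zariski open set. By duality we also remove the restriction on $\sing(X)$ from the result of \cite{BP,Lott} recalled above, and for projective $X$ we express both classes as Baum--Fulton--MacPherson classes.

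We prove two further results along the way. The first, Th.~\ref{weyl}, is Weyl's law. If $N_q(\lambda)$ counts the eigenvalues $\leq\lambda$ of $\De_{F,m,\mathrm{abs}}^2$ on $(m,q)$-forms, then
\begin{equation}\label{weyleq}
N_q(\lambda)\sim \binom mq\frac{\rk(F)\vol(\reg(X))}{(2\pi)^m\,m!}\,\lambda^m\qquad(\lambda\to\infty).
\end{equation}
The second concerns the problem left open in \cite[Rmk~3.1]{Bei}: if Hermitian metrics $g_s$ on $M$ degenerate to $h:=\pi^*\gamma$, do the Green operators of $\db$ converge compactly? For $(m,0)$-forms, spectral convergence is proved in \cite{BeiSpec}. We show that the answer is positive in all degrees for $g_s=(1-s)h+sg$, provided that $\pi$ is locally K\"ahler, as Hironaka's resolutions are (Th.~\ref{deform}). For the general smooth families allowed in \cite{Bei} the answer is negative (Prop.~\ref{counter}).

The key step is the following. The Hodge star turns an $(m,q)$-form $u$ into a section $v$ of $K_M\otimes\Lambda^qT^{1,0}M\otimes E$. An integration by parts in the manner of Siu \cite{Siu} and Berndtsson \cite{Bern} bounds $\db v$ by the graph norm of $u$, and the curvature of $M$ does not enter. Next, $T^{1,0}M$ with the metric $h+sg$ embeds holomorphically and isometrically, locally over $X$, into a Hermitian bundle that is smooth on $M$ and independent of $s$. So $v$ becomes an $(m,0)$-form with values in a fixed bundle, and the comparison of norms used in \cite{Bei18} for $q=0$ becomes available in every degree. The plan of proving \eqref{main} by degenerating the metric, within the framework of Kuwae and Shioya \cite{KuSh}, is due to Bei \cite{Bei}.

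The first section collects background material and reduces resolvent convergence to a compactness property. The second contains the analysis: the uniform Sobolev estimate, its consequences, and a separate argument for admissible metrics. The third contains the proof of \eqref{main} and its corollaries.

\section{Background material}
Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Pairs of metrics and $L^2$-spaces}
Let $A$ be a complex manifold of dimension $m$ and $E\to A$ a holomorphic vector bundle. A \emph{pair} $\g=(g,\rho)$ consists of smooth Hermitian metrics on $A$ and on $E$. We put $L^2(\g):=\bigoplus_qL^2\Omega^{m,q}(A,E,g,\rho)$. Diagonalising one metric with respect to the other, one finds for every $E$-valued $(m,q)$-form $u$ that
\begin{equation}\label{mono}
g\leq Cg'\quad\Longrightarrow\quad |u|^2_{g',\rho}\dvol_{g'}\leq C^q|u|^2_{g,\rho}\dvol_g,
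\end{equation}
with equality if $q=0$.

Let $\db_\g$ be the maximal (distributional) extension of $\db$ on $L^2(\g)$. Smooth compactly supported forms are a core for $\db_\g^*$. The rolled-up operator $\De_\g:=\db_\g+\db_\g^*$ is self-adjoint, and $\|\De_\g u\|^2=\|\db_\g u\|^2+\|\db_\g^*u\|^2$, see \cite{BL}. These operators do not change if a nowhere dense analytic subset is removed from $A$ \cite[Lemme~6.9]{Dem}. If $f\in C^\infty(A)$ and both $f$ and $|df|_g$ are bounded, then multiplication by $f$ preserves the domains of $\db_\g$ and $\db_\g^*$, and
\begin{equation}\label{comm}
[\De_\g,f]=\db f\wedge{}-(\db\bar f\wedge{})^*.
\end{equation}

As in \cite[\S2.2]{Bei}, we move all operators to one Hilbert space. Fix a reference pair, with $L^2$-space $H$. Let $\Psi_\g$ be the positive, degree-preserving bundle endomorphism such that the density $|u|^2\dvol$ computed with $\g$ equals that of $\Psi_\g u$ computed with the reference pair. Then $\Psi_\g:L^2(\g)\to H$ is unitary and commutes with functions. We put
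$$D_\g:=\Psi_\g\De_\g\Psi_\g^{-1}.$$
For a sequence or a family of pairs we replace the subscripts $\g_n$, $\g_s$ by $n$, $s$.

\begin{defi}
We say that $\g_n=(g_n,\rho_n)$ \emph{converges from above} to $\g=(g,\rho)$ if it converges locally uniformly on $A$ and, for all large $n$, we have $g\leq Cg_n$ and $C^{-1}\rho\leq\rho_n\leq C\rho$. A sequence $u_n\in L^2(\g_n)$ is then called \emph{weakly null} if $\|u_n\|_n$ is bounded and $u_n\to0$ in the sense of distributions on $A$. We say that $(\g_n)$ has \emph{property (R)} if $\|u_n\|_n\to0$ for every weakly null sequence $u_n\in\Dom(\De_n)$ with $\|\De_nu_n\|_n$ bounded.
\end{defi}

In this situation $\Psi_n\to\Psi_\g$ locally uniformly. Hence $u_n$ is weakly null if and only if $\Psi_nu_n\rightharpoonup0$ in $H$. By \eqref{mono} and dominated convergence, $L^2(\g)\subset L^2(\g_n)$ for large $n$ and
\begin{equation}\label{dom}
\Psi_nu\to\Psi_\g u\ \text{ in }H\qquad\text{for all }u\in L^2(\g).
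\end{equation}
A constant sequence $\g_n=\g$ has property (R) exactly when $\De_\g$ has compact resolvent.

\subsection{Functional analytic tools}
Let $P_{\g,\lambda}$ be the spectral projection of $\De_\g^2$ for $[0,\lambda]$, and let $N_\g(\lambda)\leq\infty$ be its rank. The domain of $\De_\g$ is not a quasi-isometry invariant. The next lemma gets around this.

\begin{lemma}\label{compare}
Let $\g$ and $\g'$ be quasi-isometric pairs. For $u,w\in\Dom(\De_\g)$ and $\mu>0$ we have, with norms and products taken in $L^2(\g)$,
\begin{equation}\label{compeq}
|\langle u-P_{\g',\mu}u,w\rangle|\leq C\mu^{-1/2}\big(\|u\|\,\|\De_\g w\|+\|\De_\g u\|\,\|w\|\big).
\end{equation}
Moreover $N_\g(\lambda)\leq N_{\g'}(C\lambda)$ for $\lambda>0$. The constants depend only on $m$ and on the quasi-isometry constants.
\end{lemma}
\begin{proof}
The operator $K:=\db_{\g'}^*\De_{\g'}^{-2}(1-P_{\g',\mu})$ has norm at most $\mu^{-1/2}$ on $L^2(\g')$. The maximal extension $\db_{\g'}=\db_\g$ commutes with bounded functions of $\De_{\g'}^2$, so $u-P_{\g',\mu}u=\db Ku+K\db u$. Thus the left-hand side of \eqref{compeq} equals $|\langle Ku,\db_\g^*w\rangle+\langle K\db u,w\rangle|$, which proves \eqref{compeq}.

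If $u\in\im(P_{\g,\lambda})$ and $P_{\g',\mu}u=0$, then \eqref{compeq} gives $\|u\|^2\leq2C(\lambda/\mu)^{1/2}\|u\|^2$. So $P_{\g',\mu}$ is injective on $\im(P_{\g,\lambda})$ for $\mu=16C^2\lambda$.
\end{proof}

\begin{prop}\label{conv}
Let $\g_n\to\g$ from above.
\begin{enumerate}
\item $(D_n\pm i)^{-1}\to(D_\g\pm i)^{-1}$ strongly. Also $[D_n,f]\to[D_\g,f]$ strongly, for $f$ as in \eqref{comm}.
\item If $(\g_n)$ has property (R), then $(D_\g+i)^{-1}$ is compact and $(D_n+i)^{-1}\to(D_\g+i)^{-1}$ in operator norm.
\item Let $\g_n'\to\g'$ from above, with $\g'_n$ quasi-isometric to $\g_n$ uniformly in $n$. If $(\g_n')$ has property (R), then so does $(\g_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Put $T_n:=\Psi_n\db_n\Psi_n^{-1}$ and $T:=\Psi_\g\db_\g\Psi_\g^{-1}$, with graphs $\Gamma_n,\Gamma\subset H\oplus H$. If $u\in\Dom(\db_\g)$, then $(\Psi_nu,\Psi_n\db u)\in\Gamma_n$ for large $n$. By \eqref{dom}, every vector of $\Gamma$ is therefore a limit of vectors of $\Gamma_n$.

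Let $\db^t$ be the formal adjoint for the reference pair, and let $\phi$ be smooth with compact support. Then
$$\Psi_n^{-1}\phi\to\Psi_\g^{-1}\phi,\qquad T_n^*\Psi_n^{-1}\phi=\Psi_n^{-1}\db^t\phi\to\Psi_\g^{-1}\db^t\phi=T^*\Psi_\g^{-1}\phi .$$
So every vector in a dense subspace of $\Gamma^\perp=\{(-T^*w,w)\}$ is a limit of vectors of $\Gamma_n^\perp$. It follows that the orthogonal projections onto $\Gamma_n$ converge strongly to the projection onto $\Gamma$, which is
$$Q=\begin{pmatrix}(1+T^*T)^{-1}&T^*(1+TT^*)^{-1}\\ T(1+T^*T)^{-1}&1-(1+TT^*)^{-1}\end{pmatrix}.$$
On each summand of $H=\ker(D_\g)\oplus\overline{\im(T)}\oplus\overline{\im(T^*)}$ one checks that $(1+D_\g^2)^{-1}=Q_{11}-Q_{22}$ and $D_\g(1+D_\g^2)^{-1}=Q_{12}+Q_{21}$. The same formulas hold for $D_n$, so the resolvents converge strongly.

By \eqref{comm}, the commutators $[D_n,f]$ are uniformly bounded bundle endomorphisms which converge pointwise. Hence they converge strongly.

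2. Let $f_n\rightharpoonup0$ in $H$ and $w_n:=(D_n+i)^{-1}f_n$. Since the adjoints $(D_n-i)^{-1}$ converge strongly, $w_n\rightharpoonup0$. Since $D_nw_n$ is bounded, (R) gives $w_n\to0$. Together with part 1, this shows that $(D_n+i)^{-1}f_n\to(D_\g+i)^{-1}f$ whenever $f_n\rightharpoonup f$. This is compact convergence. On a fixed Hilbert space it implies that the limit is compact and that the convergence holds in norm, see \cite[Lemma~2.8]{KuSh} and \cite[Prop.~1.4]{Bei}.

3. Let $u_n$ be weakly null with $\|\De_nu_n\|_n$ bounded. It is weakly null for $(\g'_n)$ too. For fixed $\mu$, part 2 gives
$$\|P_{\g_n',\mu}u_n\|_{\g_n'}\leq(1+\mu)^{1/2}\|(D_{\g_n'}+i)^{-1}\Psi_{\g_n'}u_n\|\to0.$$
Now \eqref{compeq} with $u=w=u_n$ yields $\limsup\|u_n\|_n^2\leq C\mu^{-1/2}$, and $\mu$ is arbitrary.
\end{proof}

\subsection{Hermitian complex spaces and analytic $K$-homology}
From now on $X$ is a compact, reduced and irreducible complex space of dimension $m\geq1$. Functions, forms and bundle metrics on $X$ are called smooth if they extend smoothly under local embeddings of $X$ into polydiscs. We fix a Hermitian metric $\gamma$ on $X$, that is, a metric on $\reg(X)$ which near each point of $X$ is induced by a Hermitian metric on such a polydisc. Smooth forms on $X$ are bounded with respect to $\gamma$, hence with respect to any metric $\geq c\gamma$. The algebra $C^\infty(X)$ is dense in $C(X)$, see \cite[\S3]{BP}.

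We also fix a holomorphic vector bundle $F\to X$ and a Hermitian metric $\tau$ on $F|_{\reg(X)}$ such that
\begin{equation}\label{tau}
C^{-1}\tau_0\leq\tau\leq C\tau_0\quad\text{for some smooth Hermitian metric }\tau_0\text{ on }F\to X.
\end{equation}
By a partition of unity, this is equivalent to the hypothesis of \cite[Th.~3.1]{Bei}. In the notation of \cite{Bei} we have $\De_{F,m,\mathrm{abs}}=\De_{(\gamma,\tau)}$.

By a \emph{resolution} we mean a holomorphic map $\pi:M\to X$ from a compact connected complex manifold, which is biholomorphic over a dense Zariski open set $A\subset\reg(X)$. We identify $A$ with $\pi^{-1}(A)$. We call $\pi$ \emph{locally K\"ahler} if each point of $X$ has a neighbourhood $U$ such that $\pi^{-1}(U)$ is K\"ahler. A finite composition of blow-ups is projective, so that $\pi^{-1}(U)$ embeds in some $U\times\mathbb P^k$. Hence locally K\"ahler resolutions exist \cite{Hiro,BM}.

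Let $\g=(g,\rho)$ be a pair for $F|_A$, with $A\subset\reg(X)$ dense and Zariski open and $g\geq c\gamma$. We grade $L^2(\g)$ by the parity of $q$ and let $C(X)$ act by multiplication. By \eqref{comm}, $\De_\g$ has bounded commutators with $C^\infty(X)$. If its resolvent is compact, it is therefore an even unbounded Fredholm module, and it defines a class $[\De_\g]\in KK_0(C(X),\CC)$ \cite{BJ}.

\begin{prop}\label{homotopy}
Let $\g_t=(g_t,\rho_t)$, $t\in[0,1]$, be pairs for $F|_A$ with $g_t\geq c\gamma$. Suppose that whenever $t_n\to t$, the sequence $(\g_{t_n})$ converges to $\g_t$ from above and has property (R). Then each $\De_t$ has compact resolvent and $[\De_0]=[\De_1]$.

In particular, compactness of the resolvent and the class $[\De_\g]$ depend only on the quasi-isometry class of $\g$.
\end{prop}
\begin{proof}
By Prop.~\ref{conv}, the resolvents $(D_t+i)^{-1}$ are compact and norm continuous in $t$, and $[D_t,f]$ is strongly continuous for $f\in C^\infty(X)$. Such a family is an unbounded Kasparov $(C(X),C[0,1])$-module, so $[D_0]=[D_1]$; see \cite{BJ} and \cite[Prop.~1.7]{Bei}. For the last statement, join the two pairs by a segment and apply Prop.~\ref{conv}(3) with a constant sequence $(\g_n')$.
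\end{proof}

\section{Deformation of the metric and the spectrum}
In the first three subsections, except in Prop.~\ref{counter}, we fix a locally K\"ahler resolution $\pi:M\to X$. We put $E:=\pi^*F$, $\rho:=\pi^*\tau$, $\rho_0:=\pi^*\tau_0$ and $h:=\pi^*\gamma$. The form $h$ is smooth and semipositive on $M$, and positive on $A$.

\subsection{A uniform Sobolev estimate}
The first lemma is a variant of the Bochner--Kodaira identities of \cite{Siu,Bern}. We give the proof because the dependence of the constant is essential.

\begin{lemma}\label{gaffney}
Let $\omega$ be the fundamental form of a Hermitian metric on $M$, and let $\Theta$ be the Chern curvature of $(E,\rho_0)$. Suppose that $|d\omega|_\omega\leq K$ and $|\Theta|_\omega\leq K$. Let $u$ be a smooth $E$-valued $(m,q)$-form, and let $v:=*u\in\Omega^{m-q,0}(M,E)$, where $*$ is the $\CC$-linear Hodge star. Then
$$\|\db v\|^2\leq C\big(\|\db u\|^2+\|\db^*u\|^2+\|u\|^2\big),$$
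where $C$ depends only on $m$, $\rk(E)$ and $K$.
\end{lemma}
\begin{proof}
Let $\nabla=\partial_E+\db$ be the exterior covariant derivative of the Chern connection, and put $p:=m-q$. We have $u=\varepsilon\,v\wedge\omega^q/q!$ for a constant $\varepsilon$ of modulus one. This settles the case $q=0$, so let $q\geq1$. Differentiating this identity, and using $\db^*=-*\partial_E*$, we get
\begin{equation}\label{g1}
|\db v\wedge\omega^q|\leq C(|\db u|+|u|),\qquad|\partial_Ev|=|\db^*u|.
\end{equation}
Let $\{\cdot,\cdot\}$ be the sesquilinear wedge product defined by $\rho_0$. Define a Hermitian form $B$ on $E$-valued $(p+1)$-forms by
$$B(\xi)\dvol=i^{(p+1)^2}\{\xi,\xi\}\wedge\omega^{q-1}/(q-1)!.$$
Forms of different bidegrees are $B$-orthogonal. By the pointwise Hodge--Riemann relations, $B(\xi)=|\xi|^2$ if $\xi$ has type $(p+1,0)$, and $B(\xi)=-|\xi|^2$ if $\xi$ has type $(p,1)$ and is primitive, that is, if $\xi\wedge\omega^q=0$. The component of a $(p,1)$-form $\xi$ orthogonal to the primitive forms has norm at most $C|\xi\wedge\omega^q|$. Therefore
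\begin{equation}\label{g2}
B(\nabla v)\leq|\partial_Ev|^2-\tfrac12|\db v|^2+C|\db v\wedge\omega^q|^2.
\end{equation}
On the other hand
$$d\big(\{\nabla v,v\}\wedge\omega^{q-1}\big)=\big(\{\Theta v,v\}+(-1)^{p+1}\{\nabla v,\nabla v\}\big)\wedge\omega^{q-1}-\{\nabla v,v\}\wedge d(\omega^{q-1}).$$
By Stokes' theorem, $|\int_MB(\nabla v)\dvol|\leq C(\|v\|+\|\partial_Ev\|+\|\db v\|)\|v\|$. Integrating \eqref{g2}, and using \eqref{g1} and $|v|=|u|$, we obtain
$$\tfrac12\|\db v\|^2\leq C\big(\|\db u\|^2+\|\db^*u\|^2+\|u\|^2\big)+C\|\db v\|\,\|u\|.$$
The last term is at most $\frac14\|\db v\|^2+C\|u\|^2$, and the lemma follows.
\end{proof}

We now construct a model family of metrics. Cover $X$ by finitely many open sets $U_j$ with two properties: there are an embedding $\iota_j:U_j\to\mathbb D^{N_j}$ and a Hermitian metric $\gamma_j$ on $\mathbb D^{N_j}$ inducing $\gamma$, and there is a K\"ahler form $\kappa_j$ on $M_j:=\pi^{-1}(U_j)$. Let $\theta_j\in C^\infty(X)$ be a subordinate partition of unity, and let $\hat g$ be the Hermitian metric on $M$ with fundamental form $\sum_j(\pi^*\theta_j)\kappa_j$. Put
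$$\hat g_s:=h+s\hat g,\qquad\hat\g_s:=(\hat g_s,\rho_0),\qquad s\in[0,1].$$

\begin{prop}\label{sobolev}
There are an integer $L$ and bundle maps $J_s:(\Lambda^{m,\bullet}\otimes E)|_A\to A\times\CC^L$, jointly continuous on $A\times[0,1]$, such that
\begin{equation}\label{isom}
|J_su|^2\dvol_{\hat g}=|u|^2_{\hat\g_s}\dvol_{\hat g_s},
\end{equation}
and such that for all $s\in[0,1]$ and $u\in\Dom(\De_{\hat\g_s})$ we have $J_su\in W^{1,2}(M,\CC^L)$ with
\begin{equation}\label{sob}
\|J_su\|_{W^{1,2}(M,\hat g)}\leq C\big(\|u\|_{\hat\g_s}+\|\De_{\hat\g_s}u\|_{\hat\g_s}\big).
\end{equation}
The constant $C$ does not depend on $s$.
\end{prop}
\begin{proof}
In this proof the subscript $s$ refers to $\hat\g_s$.

We first check that Lemma~\ref{gaffney} applies uniformly for $s\in(0,1]$. The fundamental form $\omega_s$ of $\hat g_s$ satisfies
$$d\omega_s=d\omega_h+\sum_j\pi^*d\theta_j\wedge s\kappa_j.$$
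The forms $d\omega_h$, $\pi^*d\theta_j$ and $\Theta$ are locally pull-backs of smooth forms on $X$. So they are uniformly bounded with respect to $\hat g_s\geq h$. Since $\hat g_s\geq s\hat g$, we also have $|s\kappa_j|_{\hat g_s}\leq|\kappa_j|_{\hat g}\leq C$ on $\supp(\pi^*\theta_j)$. Hence $K$ can be chosen independent of $s$.

Next we define $J_s$. Over $M_j$ consider the holomorphic bundle
$$W_j:=(\iota_j\circ\pi)^*T^{1,0}\mathbb D^{N_j}\oplus T^{1,0}M$$
with the smooth metric $\gamma_j\oplus\hat g$, which does not depend on $s$. The bundle map
$$\ell_{j,s}:T^{1,0}M\to W_j,\qquad\xi\mapsto\big(d(\iota_j\circ\pi)\xi,\ \sqrt s\,\xi\big),$$
is holomorphic. It is an isometric embedding for $\hat g_s$, over $M_j$ if $s>0$ and over $M_j\cap A$ if $s=0$. Contraction gives a holomorphic isomorphism $K_M\otimes\Lambda^qT^{1,0}M\cong\Lambda^{m-q,0}M$, which is isometric for every Hermitian metric. For an $(m,q)$-form $u$ we may thus regard $v:=*_su$ as a section of $K_M\otimes\Lambda^qT^{1,0}M\otimes E$, and we put
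$$J_{j,s}u:=(1\otimes\Lambda^q\ell_{j,s}\otimes1)v.$$
This is an $(m,0)$-form with values in $\Lambda^qW_j\otimes E$. Because $\ell_{j,s}$ is holomorphic, $\db J_{j,s}u=(1\otimes\Lambda^q\ell_{j,s}\otimes1)\db v$ for smooth $u$. We apply \eqref{mono} in degrees $0$ and $1$, with $\hat g_s\leq C\hat g$, and obtain
\begin{equation}\label{local}
|J_{j,s}u|^2_{\hat g}\dvol_{\hat g}=|u|_s^2\dvol_{\hat g_s},\qquad
|\db J_{j,s}u|^2_{\hat g}\dvol_{\hat g}\leq C|\db v|^2_s\dvol_{\hat g_s}.
\end{equation}
Choose finitely many real functions $\chi_a\in C^\infty(M)$ with $\sum_a\chi_a^2=1$, each supported in a coordinate ball contained in some $M_{j(a)}$. Over that ball, fix a smooth unitary trivialisation of $K_M\otimes\Lambda^\bullet W_{j(a)}\otimes E$, where $K_M$ has the metric induced by $\hat g$. Define $J_su:=(\chi_aJ_{j(a),s}u)_a$. Then \eqref{isom} holds.

Let $s>0$. On sections of a holomorphic bundle the operator $\db$ has injective symbol. By G{\aa}rding's inequality on the fixed bundles above and by \eqref{local},
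$$\|J_su\|_{W^{1,2}}\leq C\big(\|u\|_s+\|\db(*_su)\|_s\big)$$
for $u$ smooth on $M$. Such forms are a core for $\De_s$, so Lemma~\ref{gaffney} gives \eqref{sob}.

Finally let $u\in\Dom(\De_0)$. Put $f:=(D_0+i)\Psi_0u$ and $u_s:=\Psi_s^{-1}(D_s+i)^{-1}f$. The graph norm of $u_s$ equals $\|f\|$, which is the graph norm of $u$. Since $\hat\g_s\to\hat\g_0$ from above, Prop.~\ref{conv}(1) shows that $J_su_s\to J_0u$ in $L^2_{\mathrm{loc}}(A)$ as $s\to0$. The functions $J_su_s$ have norm at most $C\|f\|$ in $W^{1,2}(M)$, and $M\setminus A$ has measure zero. Weak compactness gives \eqref{sob} for $s=0$.
\end{proof}

\subsection{Convergence of the resolvents and of the Green operators}
The Green operator of an operator with closed range vanishes on the orthogonal complement of the range, and sends an element of the range to its preimage of least norm.

\begin{teo}\label{deform}
Let $\pi$ be locally K\"ahler and let $g$ be any Hermitian metric on $M$. Put $g_s:=(1-s)h+sg$ and $\g_s:=(g_s,\rho)$ for $s\in[0,1]$.
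\begin{enumerate}
\item If $s_n\to s$, then $(\g_{s_n})$ converges to $\g_s$ from above and has property (R).
\item $N_{\g_s}(\lambda)\leq C(1+\lambda)^m$ with $C$ independent of $s$. The map $s\mapsto(D_s+i)^{-1}$ is continuous from $[0,1]$ to the Schatten class $\mathcal L^p(H)$ for every $p>2m$.
\item Let $G_{q,s}$ be the Green operator of $\db_s$ acting on $(m,q)$-forms. Then $\Psi_sG_{q,s}\Psi_s^{-1}$ is compact and norm continuous in $s\in[0,1]$. In particular $G_{q,s}\to G_{q,0}$ compactly, in the sense of \cite{KuSh,Bei}, as $s\to0$.
\end{enumerate}
\end{teo}
\begin{proof}
1. Convergence from above is clear. Since $h\leq Cg$, the pairs $\g_s$ and $\hat\g_s$ are quasi-isometric uniformly in $s$. By Prop.~\ref{conv}(3) it suffices to prove (R) for $(\hat\g_{s_n})$. Let $u_n$ be weakly null with bounded graph norms. By \eqref{sob}, the sequence $J_{s_n}u_n$ is bounded in $W^{1,2}(M)$. It tends to zero weakly in $L^2_{\mathrm{loc}}(A)$, so by Rellich's theorem it tends to zero in $L^2(M)$. By \eqref{isom}, the norms of $u_n$ tend to zero.

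2. By Prop.~\ref{sobolev}, $J_s$ maps $\im(P_{\hat\g_s,\lambda})$ injectively onto a space of functions $w$ with $\|w\|^2_{W^{1,2}}\leq C(1+\lambda)\|w\|^2_{L^2}$. By the min-max principle and Weyl's law on $(M,\hat g)$, such a space has dimension at most $C(1+\lambda)^m$. Lemma~\ref{compare} transfers this bound to $\g_s$. So the resolvents are bounded in $\mathcal L^r$ for every $r>2m$. They are norm continuous by part 1 and Prop.~\ref{conv}(2). Continuity in $\mathcal L^p$ follows from $\|R\|_p^p\leq\|R\|_{\mathrm{op}}^{p-r}\|R\|_r^r$ with $2m<r<p$.

3. We use two known local facts, valid for arbitrary singularities. The sheaves on $X$ of $(m,q)$-forms $u$ such that $u$ and $\db u$ are locally $L^2$ for $\gamma$ form a fine resolution of $\pi_*K_M$, see \cite{PS} and \cite[proof of Th.~1.5]{Ru}. Moreover $R^j\pi_*K_M=0$ for $j>0$, see \cite{Take}. By \eqref{tau}, both facts persist after tensoring with $F$. So the cohomology of $\db_0$ is $H^\bullet(M,K_M\otimes E)$. The same holds for $s>0$, since $\g_s$ is then quasi-isometric to a smooth pair on $M$. Hence $\dim\ker(D_s)$ is constant on $[0,1]$.

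By part 2, the first positive eigenvalue of $D_s^2$ is then continuous in $s$, so it is at least some $\delta^2>0$. Choose $\phi\in C_0(\mathbb R)$ with $\phi(0)=0$ and $\phi(x)=1/x$ for $|x|\geq\delta$. The Green operator of $D_s$ is $\phi(D_s)$, which is compact and norm continuous in $s$. Its component from degree $q+1$ to degree $q$ is $\Psi_sG_{q,s}\Psi_s^{-1}$. The last assertion follows because the maps $\Psi_s$ turn weak and strong convergence in the sense of \cite{KuSh} into the usual notions in $H$, see \cite[\S2.2]{Bei}.
\end{proof}

In \cite{Bei} the family $g_s$ is only required to be smooth on $M\times[0,1]$ and Hermitian for $s>0$, with $g_0=h\leq Cg_s$. In that generality part 3 is false.

\begin{prop}\label{counter}
Let $X$ be singular with $m\geq2$, and let $F$ be the trivial Hermitian line bundle. There are a projective resolution $\pi:M\to X$, biholomorphic over $\reg(X)$ and with normal crossing exceptional divisor, and a smooth family $g_s\geq h$ with $g_0=h$ and $g_s>0$ for $s>0$, such that $\|G_{m-1,s}\|_{\mathrm{op}}\geq cs^{-1/2}$ for small $s>0$. In particular $G_{m-1,s}$ does not converge compactly as $s\to0$.
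\end{prop}
\begin{proof}
Take a Hironaka resolution, a point $x_0\in\sing(X)$, and ambient coordinates $z$ centred at $x_0$. Blow up a point over $x_0$, obtaining a divisor $Y_1$, and then a point of $Y_1$, obtaining $Y_2$. For $k\geq2$, obtain $Y_{k+1}$ by blowing up a point where $Y_k$ meets the strict transform of $Y_1$. By induction, the pull-back of $z$ vanishes to order at least $k-1$ along $Y_k$. We thus get a resolution $\pi$ and a point $p\in M$ at which $z\circ\pi$ vanishes to order at least $13$.

Fix a Hermitian metric $g$ on $M$ and coordinates $x$ centred at $p$. Then $h\leq C|x|^{24}g$ near $p$. Choose a real function $b\in C^\infty(M)$ equal to $|x|^2$ near $p$, and put
$$g_s:=h+\big(s(b-s^2)^2+s^{24}\big)g.$$
Let $f_s$ be equal to $1$ on $\{|x|\leq s\}$, equal to $0$ outside $\{|x|\leq s+s^{12}\}$, and affine in $|x|$ on the shell in between. On the shell we have $g_s\leq Cs^{24}g$ and $|df_s|_g\leq Cs^{-12}$, and the shell has $g$-volume at most $Cs^{2m+11}$. Hence
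$$\|\db f_s\|_{g_s}^2=\frac1{(m-1)!}\int_Mi\partial f_s\wedge\db f_s\wedge\omega_{g_s}^{m-1}\leq Cs^{24(m-1)-24+2m+11}=Cs^{26m-37}.$$
On $\{|x|\leq s/2\}$ we have $g_s\geq cs^5g$, so $\vol_{g_s}\{f_s=1\}\geq cs^{7m}$. Also $\vol_{g_s}\{f_s=0\}\geq c$. Thus $\|f_s-a\|^2_{g_s}\geq cs^{7m}$ for every constant $a$.

Since $26m-37-7m\geq1$, the Green operator of $\db$ on functions has norm at least $cs^{-1/2}$. The conjugate Hodge star identifies $\db$ on functions, up to sign, with the adjoint of $\db$ on $(m,m-1)$-forms. So $G_{m-1,s}$ has the same norm. Finally, bounded sequences have weakly convergent subsequences, so compact convergence would force these norms to be bounded.
\end{proof}

\subsection{Weyl's law}

\begin{teo}\label{weyl}
Let $\sigma$ be a Hermitian metric on $\reg(X)$ quasi-isometric to $\gamma$, and let $\g=(\sigma,\tau)$. Then $\De_\g$ has discrete spectrum, and \eqref{weyleq} holds for $q=0,\dots,m$, with the volume taken with respect to $\sigma$.
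\end{teo}
\begin{proof}
Write $P_\lambda:=P_{\g,\lambda}$ and $\hat P_\mu:=P_{\hat\g_0,\mu}$, and let $P^q_\lambda$ be the part of $P_\lambda$ in degree $q$. By Th.~\ref{deform}(2) and Lemma~\ref{compare}, both $N_\g(\lambda)$ and $N_{\hat\g_0}(\lambda)$ are at most $C\lambda^m$ for $\lambda\geq1$. In particular the spectrum is discrete.

Let $\phi\in C_c^\infty(A)$ with $0\leq\phi\leq1$. The local Weyl law
\begin{equation}\label{locweyl}
\lim_{\lambda\to\infty}\lambda^{-m}\Tr(\phi P^q_\lambda)=\binom mq\frac{\rk(F)}{(2\pi)^mm!}\int_A\phi\dvol_\sigma
\end{equation}
follows by the standard argument of \cite{CGT}, which we recall. In the formula $e^{-t\De_\g^2}=(4\pi t)^{-1/2}\int e^{-y^2/4t}e^{iy\De_\g}dy$, insert a cut-off equal to $1$ near $y=0$ and with small support. The error is $k_t(\De_\g)$, where $k_t=O(t^\infty)$ in the Schwartz space. By the bound on $N_\g$, it is $O(t^\infty)$ in trace norm. By finite propagation speed, the main term composed with $\phi$ is the same as for a smooth pair on $M$ that agrees with $\g$ near $\supp(\phi)$. So the trace of $\phi e^{-t\De_\g^2}$ in degree $q$ is asymptotic to $\binom mq\rk(F)(2\pi t)^{-m}\int\phi\dvol_\sigma$. Karamata's theorem gives \eqref{locweyl}.

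It remains to show that the eigenforms do not concentrate near $M\setminus A$. Put $\chi:=1-\phi$, and suppose that $\int_M\chi^2\dvol_{\hat g}\leq\epsilon$ with $0<\epsilon\leq1$. Let $\Pi_\nu$ be the spectral projection for $[0,\nu]$ of the Laplace--Beltrami operator of $(M,\hat g)$ on $\CC^L$-valued functions. For $\nu\geq1$ its kernel is $O(\nu^m)$ on the diagonal. By Prop.~\ref{sobolev}, for $\nu\geq\mu\geq1$ the Hilbert--Schmidt norms satisfy
$$\|\chi\hat P_\mu\|_2=\|\chi J_0\hat P_\mu\|_2\leq\|\chi\Pi_\nu\|_2+\|(1-\Pi_\nu)J_0\hat P_\mu\|_2\leq C(\epsilon\nu^m)^{1/2}+C(\mu/\nu)^{1/2}\mu^{m/2}.$$
The choice $\nu=\epsilon^{-1/(m+1)}\mu$ gives $\|\chi\hat P_\mu\|_2\leq C\epsilon^{1/(2m+2)}\mu^{m/2}$. The same bound holds on $L^2(\g)$, whose norm is equivalent to that of $L^2(\hat\g_0)$.

Let $(e_k)$ be an orthonormal basis of $\im(P_\lambda)$. We apply \eqref{compeq} with $u=e_k$ and $w=\chi e_k$, and sum over $k$:
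$$\Tr(\chi P_\lambda)\leq\|\chi\hat P_\mu\|_2\,N_\g(\lambda)^{1/2}+C\mu^{-1/2}\big(\lambda^{1/2}+\sup|d\phi|_\sigma\big)N_\g(\lambda).$$
Taking $\mu=T\lambda$ with $T\geq1$, we get
$$\limsup_{\lambda\to\infty}\lambda^{-m}\Tr(\chi P_\lambda)\leq C\big(\epsilon^{1/(2m+2)}T^{m/2}+T^{-1/2}\big),$$
with $C$ independent of $\phi$, $\epsilon$ and $T$. Now $0\leq N_q(\lambda)-\Tr(\phi P^q_\lambda)\leq\Tr(\chi P_\lambda)$. Let $\phi$ increase to $1$ on $A$, so that we may let $\epsilon\to0$, and then let $T\to\infty$. Together with \eqref{locweyl}, this proves the theorem.
\end{proof}

\subsection{Metrics with continuous potentials}

\begin{defi}\label{adm}
A Hermitian metric $\sigma$ on a dense Zariski open set $A\subset\reg(X)$ is \emph{admissible} if $\sigma\geq c\gamma$ and the following holds. Each point of $X$ has a neighbourhood $U$ and a continuous function $\varphi:U\to\mathbb R$, smooth on $U\cap A$, such that $C^{-1}\omega_\sigma\leq i\partial\db\varphi\leq C\omega_\sigma$ on $U\cap A$.
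\end{defi}

The metric $\gamma$ is admissible, with $\varphi=|z|^2$. So are orbifold metrics, with $\varphi=|w|^2$ in a unitary uniformising chart, and cone metrics along a normal crossing divisor, with $\varphi=\sum_k|z_k|^{2\beta_k}$ and $0<\beta_k\leq1$. So is every K\"ahler current that has continuous local potentials and is smooth on $A$. For singular K\"ahler--Einstein metrics, continuity of the potentials and the bound $\sigma\geq c\gamma$ are studied in \cite{ChoChoi} and \cite{GGZ,CCHSTT} respectively.

The embedding used in Prop.~\ref{sobolev} is not available for such metrics. We use instead plurisubharmonic weights with bounded oscillation and large Hessian, an idea that goes back to Catlin \cite{Catlin}, together with an induction of \v{C}ech type.

\begin{prop}\label{admR}
Let $\sigma$ be admissible, and put $\sigma_t:=(1-t)\gamma+t\sigma$. If $t_n\to t$ in $[0,1]$, then $\g_n:=(\sigma_{t_n},\tau)$ converges from above to $\g:=(\sigma_t,\tau)$ and has property (R).
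\end{prop}
\begin{proof}
Convergence from above follows from $\sigma\geq c\gamma$. Call an open set $U\subset X$ a \emph{chart} if it is embedded as a closed analytic subset of a polydisc $\mathbb D^N$, carries a function $\varphi$ as in Def.~\ref{adm}, and has a holomorphic trivialisation of $F$ in which $\tau$ is comparable to the standard metric. On a chart put $\varphi_n:=(1-t_n)|z|^2+t_n\varphi$. Then $i\partial\db\varphi_n$ is a K\"ahler form on $U\cap A$, quasi-isometric to $\sigma_{t_n}$ uniformly in $n$.

\emph{Step 1: local solutions.} Let $B=U\cap\tilde B$, where $\tilde B\Subset\mathbb D^N$ is a ball, and suppose that every $\varphi_n$ has oscillation at most $\delta^2$ on $B$. Let $f_n$ be a weakly null sequence of $\db$-closed $(m,q)$-forms on $B\cap A$, with $q\geq1$. We claim that there is a weakly null sequence $b_n$ on $B\cap A$ with
\begin{equation}\label{solve}
\db b_n=f_n,\qquad\|b_n\|_{n,B}\leq C\delta\|f_n\|_{n,B},
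\end{equation}
where $C$ depends only on the chart.

Put $Z:=U\setminus A$. The manifold $\tilde B\setminus Z$ has a complete K\"ahler metric \cite[Th.~1.5]{Dem}, and so does its closed submanifold $B\cap A$. On such a manifold Demailly's theorem \cite[Th.~4.1]{Dem} gives the following. If $\omega$ is any K\"ahler form and $\psi$ is smooth with $i\partial\db\psi\geq\delta^{-2}\omega$, then a closed $(m,q)$-form $f$ of finite weighted norm is equal to $\db b$, with
$$\int|b|_\omega^2e^{-\psi}\dvol_\omega\leq\delta^2\int|f|_\omega^2e^{-\psi}\dvol_\omega.$$
Taking $\omega=i\partial\db\varphi_n$ and $\psi=\varphi_n/\delta^2$, which has oscillation at most $1$, we get \eqref{solve}.

Let $b_n$ be the solution of least norm $\|\cdot\|_{n,B}$. Any weak limit point of $\Psi_nb_n$ has the form $\Psi_\g b$, where $b$ is closed and square integrable for $\g$ on $B\cap A$. By minimality, $\langle b_n,b\rangle_n=0$ for large $n$. Passing to the limit with \eqref{dom}, we get $b=0$. So $b_n$ is weakly null.

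\emph{Step 2: coverings.} Let $V$ be an open subset of a chart, $S\subset V$ a compact set and $\delta>0$. The functions $\varphi_n$ are equicontinuous. Using small balls centred on a cubic lattice, we can therefore cover $S$ by finitely many sets $B_i\subset V$ as in Step 1, with multiplicity bounded in terms of $N$ alone. We choose $\theta_i\in C^\infty(X)$ supported in $B_i$, with $\theta_i\geq0$, $\sum_i\theta_i\leq1$, and $\sum_i\theta_i=1$ near $S$. For forms $b_i$ on $B_i\cap A$ we then have $\|\sum_i\theta_ib_i\|_n^2\leq\sum_i\|b_i\|^2_{n,B_i}$.

\emph{Step 3: closed forms.} Fix a weakly null sequence $u_n\in\Dom(\De_n)$ with $\|\De_nu_n\|_n$ bounded. We claim that
\begin{equation}\label{claim}
\langle\alpha\wedge f_n,u_n\rangle_n\to0
\end{equation}
whenever $V\subset X$ is open, $\alpha$ is a smooth $(0,k)$-form on $X$ supported in $V$, and $f_n$ is a weakly null sequence of closed $(m,q)$-forms on $V\cap A$. We argue by induction on $q$. By a partition of unity we may assume that $V$ lies in a chart.

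Let $q=0$, and take a resolution $\pi$. The norm of an $(m,0)$-form does not depend on the metric of the base. So the $f_n$ extend to holomorphic forms on $\pi^{-1}(V)$ which are bounded in $L^2$. By Montel's theorem they tend to zero uniformly on $\pi^{-1}(\supp\alpha)$. Hence $\|\alpha\wedge f_n\|_n\to0$.

Let $q\geq1$ and fix $\delta>0$. Apply Step 2 with $S=\supp\alpha$, and let $b_{n,i}$ be the solutions of $\db b_{n,i}=f_n$ on $B_i$ given by Step 1. Then $b_n:=\sum_i\theta_ib_{n,i}$ satisfies $\|b_n\|_n\leq C\delta$, with $C$ independent of $n$ and $\delta$. Since $\sum_i\db\theta_i=0$ near $S$,
$$\alpha\wedge f_n=\alpha\wedge\db b_n-\sum_{i,j}(\alpha\wedge\theta_j\db\theta_i)\wedge(b_{n,i}-b_{n,j}).$$
The forms $b_{n,i}-b_{n,j}$ are closed, of type $(m,q-1)$, and weakly null on $B_i\cap B_j\cap A$. The form $\alpha\wedge\theta_j\db\theta_i$ is supported in $B_i\cap B_j$. By induction, the product of the double sum with $u_n$ tends to zero. For the remaining term we have $\alpha\wedge b_n\in\Dom(\db_n)$, so
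$$|\langle\alpha\wedge\db b_n,u_n\rangle_n|\leq|\langle\alpha\wedge b_n,\db_n^*u_n\rangle_n|+|\langle\db\alpha\wedge b_n,u_n\rangle_n|\leq C\delta.$$
As $\delta$ is arbitrary, \eqref{claim} follows.

\emph{Step 4: conclusion.} It suffices to show that $\langle\alpha u_n,u_n\rangle_n\to0$ for every $\alpha\in C^\infty(X)$ supported in a chart. Fix $\delta>0$ and apply Step 2 with $S=\supp\alpha$. The sequence $\db u_n$ is closed and weakly null. Step 1, applied in each degree, gives weakly null sequences $a_{n,i}$ on $B_i\cap A$ with $\db a_{n,i}=\db u_n$. Write
$$\alpha u_n=\alpha\sum_i\theta_ia_{n,i}+\sum_i\alpha\theta_i(u_n-a_{n,i}).$$
The first term has norm at most $C\delta$, and \eqref{claim} applies to each term of the second sum. Thus $\limsup|\langle\alpha u_n,u_n\rangle_n|\leq C\delta$ for every $\delta>0$.
\end{proof}

\section{Canonical $K$-homology classes and resolutions}
Given an admissible metric $\sigma$ on $A$, we now write $\De_{F,m,\mathrm{abs}}$ for $\De_{(\sigma,\tau)}$. For a holomorphic vector bundle $E$ on a compact complex manifold $M$, we denote by $[\De_{E,p}]\in KK_0(C(M),\CC)$ the class of $\db+\db^*$ on $E$-valued $(p,\bullet)$-forms, for any choice of smooth metrics. The following is our main result.

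\begin{teo}\label{mainthm}
Let $(X,\gamma)$ be a compact irreducible Hermitian complex space of dimension $m$, with arbitrary singular set. Let $(F,\tau)$ satisfy \eqref{tau}, and let $\sigma$ be an admissible metric on $A$, for example $\sigma=\gamma$ on $A=\reg(X)$. Then $\De_{F,m,\mathrm{abs}}$ has compact resolvent and defines an even unbounded Fredholm module over $C(X)$. For every resolution $\pi:M\to X$ we have, with $E:=\pi^*F$,
$$\pi_*[\De_{E,m}]=[\De_{F,m,\mathrm{abs}}]\quad\text{in }KK_0(C(X),\CC).$$
\end{teo}
\begin{proof}
By Props.~\ref{admR} and \ref{homotopy}, the operator $\De_{(\sigma,\tau)}$ has compact resolvent and
$$[\De_{(\sigma,\tau)}]=[\De_{(\gamma,\tau)}]=[\De_{(\gamma,\tau_0)}].$$
So we may assume that $\sigma=\gamma$ and $\tau=\tau_0$.

Suppose first that $\pi$ is locally K\"ahler. By Th.~\ref{deform}(1), the family $\g_s=((1-s)h+sg,\rho_0)$ satisfies the hypotheses of Prop.~\ref{homotopy}. At $s=0$ its operator is $\De_{F,m,\mathrm{abs}}$. At $s=1$ it is the operator $\De_{E,m}$ of $(M,g)$, with $f\in C(X)$ acting as $f\circ\pi$. This module represents $\pi_*[\De_{E,m}]$, so the equality holds.

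Now let $\pi$ be arbitrary. By Hironaka's Chow lemma \cite[Cor.~2]{HiroFlat}, some finite composition of blow-ups $X'\to X$ factors through $\pi$. Resolving $X'$ by further blow-ups, we obtain a resolution $\nu:M'\to M$ such that $\pi\circ\nu$ is locally K\"ahler. Then $\nu$ is locally K\"ahler too, since $\nu^{-1}(\pi^{-1}(U))$ is K\"ahler for small open sets $U\subset X$. We apply the previous case twice: to $\nu$, with $(M,E)$ in place of $(X,F)$, and to $\pi\circ\nu$. This gives
\[\pi_*[\De_{E,m}]=\pi_*\nu_*[\De_{\nu^*E,m}]=[\De_{F,m,\mathrm{abs}}].\qedhere\]
\end{proof}

Let $\De_{F,0,\mathrm{rel}}$ be the rolled-up operator of the minimal $L^2$-$\db$-complex of $F$-valued $(0,\bullet)$-forms on $(A,\sigma)$. For $\sigma=\gamma$, trivial $F$ and isolated singularities, the next statement is \cite[Th.~4.1]{BP} and \cite[Prop.~5.1]{Lott}.

\begin{cor}\label{rel}
Under the hypotheses of Th.~\ref{mainthm}, the operator $\De_{F,0,\mathrm{rel}}$ has compact resolvent, and $[\De_{F,0,\mathrm{rel}}]=\pi_*[\De_{E,0}]$ in $KK_0(C(X),\CC)$.
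\end{cor}
\begin{proof}
The conjugate Hodge star is an antiunitary map from $F$-valued $(0,q)$-forms to $F^*$-valued $(m,m-q)$-forms. After a change of sign depending on $q$, it carries the minimal extension of $\db$ to the minimal extension of $\db^t$. Hence it carries $\De_{F,0,\mathrm{rel}}$ to $\De_{F^*,m,\mathrm{abs}}$. It also carries multiplication by $f$ to multiplication by $\bar f$, and it shifts the parity by $m$. Thus $\De_{F,0,\mathrm{rel}}$ defines an even unbounded Fredholm module, and
$$[\De_{F,0,\mathrm{rel}}]=(-1)^m\overline{[\De_{F^*,m,\mathrm{abs}}]}.$$
Here the bar is the involution of $KK_0$ induced by complex conjugation of Fredholm modules. The same identity holds on $M$, and the involution commutes with $\pi_*$. Now apply Th.~\ref{mainthm} to $F^*$.
\end{proof}

For projective $X$, Baum, Fulton and MacPherson \cite{BFM} constructed a homomorphism $\alpha_X$ from the Grothendieck group of coherent sheaves to $K_0^{\mathrm{top}}(X)\cong KK_0(C(X),\CC)$. It commutes with push-forward, and on a projective manifold it sends a vector bundle $E$ to $[\De_{E,0}]$; see also \cite{BP,Lott}.

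\begin{cor}
Under the hypotheses of Th.~\ref{mainthm}, let $X$ and $M$ be projective. Then
$$[\De_{F,m,\mathrm{abs}}]=\alpha_X(\pi_*K_M\otimes F),\qquad[\De_{F,0,\mathrm{rel}}]=\sum_j(-1)^j\alpha_X(R^j\pi_*\mathcal O_M\otimes F).$$
In particular, if $X$ has rational singularities, isolated or not, then $[\De_{F,0,\mathrm{rel}}]=\alpha_X(F)$.
\end{cor}
\begin{proof}
By Th.~\ref{mainthm} and Cor.~\ref{rel}, the two classes are $\pi_*\alpha_M(K_M\otimes E)$ and $\pi_*\alpha_M(E)$. The formulas follow from compatibility with push-forward, the projection formula, and the vanishing of $R^j\pi_*K_M$ for $j>0$. If the singularities are rational, then $\pi_*\mathcal O_M=\mathcal O_X$ and $R^j\pi_*\mathcal O_M=0$ for $j>0$.
\end{proof}

\end{document}
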